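\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{On groups interpretable in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\pCF}{p\mathrm{CF}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
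\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We prove the dfg/fsg decomposition for groups \emph{interpretable} in $p$-adically closed fields: such a group $G$ is definably amenable iff it has a normal dfg subgroup $H$ with $G/H$ fsg. Pillay, Yao and Zhang obtained the decomposition for definable groups. For interpretable groups, even the commutative case was a conjecture of Johnson and Yao. Without assuming amenability, we find a dfg subgroup $H$ with $G/H$ definably compact, unique up to conjugacy and commensurability.

We also show that the decomposition fails for a commutative group in a weakly o-minimal expansion of a real closed field. This answers negatively a question of Pillay and Yao about distal theories.
\end{abstract}

\section{Introduction}

Let $G$ be a group interpretable in a monster model of an NIP theory. One calls $G$ \emph{definably amenable} if its interpretable subsets carry a left-invariant, finitely additive probability measure. Two sufficient conditions are of particular interest. The group has \emph{fsg} if, for some global type on $G$, all left translates are finitely satisfiable in one small model. It has \emph{dfg} if some definable global type on $G$ has boundedly many left translates. A \emph{dfg/fsg decomposition} of $G$ is an interpretable exact sequence
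\[
1\to H\to G\to C\to 1
\]
in which $H$ has dfg and $C$ has fsg.

By work of Conversano and Pillay \cite{CP}, definably amenable groups in o-minimal expansions of real closed fields have such decompositions. Pillay and Yao \cite[Question 1.19]{PY} asked whether the same is true in every distal theory.

Consider the distal theory $\pCF=\mathrm{Th}(\Qp)$. For \emph{definable} groups, the decomposition is due to Johnson and Yao \cite{JY} in the commutative case, and to Pillay, Yao and Zhang \cite[Theorem A]{PYZ} in general. Since then Yao and Zhang \cite{YZ} have constructed the definably amenable radical, and Zhang \cite{Z} has made the radical and the decomposition uniform in $p$. Both papers again concern definable groups.

However, $\pCF$ does not eliminate imaginaries, and its definable groups are not closed under quotients. For a model $K$ with valuation ring $\cO$, the results above do not cover $K/\cO$, the value group, $\GL_n(\cO/a\cO)$, or $(K/\cO)^n\rtimes \GL_n(\cO)$. Johnson and Yao \cite[Section 5]{JY} conjectured that the decomposition holds for commutative interpretable groups. We prove it for all definably amenable ones.

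\begin{thmA}[= Theorem \ref{thm-main}]
For a group $G$ interpretable in a $p$-adically closed field $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is definably amenable;
\item[(ii)] $G$ has a dfg/fsg decomposition interpretable over $M$;
\item[(iii)] $G$ has a solvable normal interpretable subgroup with definably compact quotient.
\end{enumerate}
\end{thmA}

Definable compactness refers to Johnson's canonical topology \cite{J}. If $G$ is definable, then its quotient by a dfg subgroup is definable \cite[Theorem 1.12]{AJ}, so Theorem A contains \cite[Theorem A]{PYZ}.

We deduce Theorem A from a result about arbitrary groups, which extends \cite[Theorem C]{PYZ}. By a \emph{dfg component} of $G$ we mean an interpretable dfg subgroup $H$ such that $G/H$ is definably compact.

\begin{thmB}[= Theorems \ref{thm-exist} and \ref{thm-components}]
Let $G$ be a group interpretable in a $p$-adically closed field $M$. Then $G$ has a solvable dfg component interpretable over $M$. The dfg components are exactly the dfg subgroups of greatest dp-rank, and each is commensurable with a conjugate of any other.
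\end{thmB}

Along the way we show that every interpretable dfg group is, up to finite index, an iterated extension of commutative dfg groups of dp-rank one. We also extend the Peterzil--Steinhorn theorem of \cite{JY2} to interpretable groups, and show that all zero-dimensional groups are definably amenable (Corollary \ref{cor-final}).

Two tools of \cite{PYZ} are lost when imaginaries are allowed. Dimension no longer measures dfg groups, since the value group has dimension zero. Also, dfg is no longer definable in families, since for $0\ne a\in\cO$ the group $\cO/a\cO$ has dfg only when it is finite. Our proof therefore takes another route, which needs neither the Kneser--Tits conjecture nor any theorem of \cite{PYZ}. It has three parts.

First, we bound by the dp-rank the length of any chain of subgroups whose successive coset spaces are not definably compact. This shows that the recursion proposed in \cite[Section 5]{JY} terminates. For definable groups, related ``growth chains'' appear in \cite{Z}.

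Second, we show that a dfg component of a definably amenable group is normal up to finite index. The preliminary steps, on finite orbits and conjugacy, are modelled on \cite[Section 6]{PYZ}. The main step uses $\varepsilon$-nets and finite transversals of closed families, in the spirit of \cite{PP,HPP}.

Third, we show that a group which is not definably compact has either a cocompact subgroup of smaller dimension, or a commutative normal subgroup which is not definably compact. Here we rely on the linearity theorem of Halevi, Hasson and Peterzil \cite{HHP}.

Finally, we settle the question of Pillay and Yao in its general form.

\begin{thmC}[= Theorem \ref{thm-counter}]
There is a weakly o-minimal, hence distal, expansion of a real closed field in which some commutative definable group has no dfg/fsg decomposition.
\end{thmC}

\subsection*{Notation}

As in \cite{PYZ}, a $p$-adically closed field is a model of $\pCF$. We fix a monster model $\M\succ\Qp$ with value group $\Gamma$, and $M$ denotes a small elementary submodel. In Sections 2--6, \emph{sets, groups, subgroups, maps, actions and families are interpretable in $\M$ with parameters}, apart from evident exceptions such as $G^0$ and sets of $\Qp$-points. Topologies have interpretable bases.

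We write $H^g=gHg^{-1}$, and $a^G$ for the conjugacy class of $a$. Two subgroups are \emph{commensurable} if their intersection has finite index in both. The intersection $G^0$ of the finite-index subgroups of $G$ has bounded index, by NIP. Dimension is extended to interpretable sets as in \cite[Section 2]{J}; it does not increase on passing to subsets or images. Every interpretable set has finite dp-rank, and dp-rank is subadditive \cite{KOU}. Our general reference for NIP is \cite{S}.

\subsection*{Outline}

Section 2 lists the results we quote. Section 3 proves the bound on chains and treats commutative groups. Section 4 deals with conjugacy and normality of dfg components, and Section 5 produces commutative normal subgroups. Theorems A and B are proved in Section 6, and Theorem C in Section 7.

\section{Preliminaries}

\subsection{Definable compactness}

A space is \emph{definably compact} if every downward directed family of nonempty closed sets has nonempty intersection. This property passes to closed subsets, finite unions, finite products and continuous images. A set is \emph{pseudofinite} if it is definably compact in the discrete topology. Thus subsets, finite products and images of pseudofinite sets are pseudofinite. A global type \emph{converges} to a point if it contains every neighbourhood of that point.

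\begin{fact}[{\cite[Theorems 1.10 and 1.14--1.16]{AJ}}]\label{fact-AJ}\leavevmode
\begin{enumerate}
\item[(i)] In a definably compact space, every definable global type converges to some point.
\item[(ii)] If a family of closed subsets of a definably compact space has the finite intersection property, then some finite set meets all its members.
\item[(iii)] Definable compactness is definable in families. A space $X$ interpretable over $\Qp$ is definably compact iff $X(\Qp)$ is compact.
\item[(iv)] Definable global types lift to definable global types along surjections.
\end{enumerate}
\end{fact}

By (iii), pseudofiniteness is definable in families, and over $\Qp$ it means finiteness.

\subsection{Interpretable groups}

Johnson introduced a class of Hausdorff topologies called \emph{admissible}. It includes definable manifolds and is closed under subspaces and finite products. We need only the following properties, which are collected in \cite[Section 1]{J}.

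\begin{fact}[\cite{J}]\label{fact-J}\leavevmode
\begin{enumerate}
\item[(i)] If $X$ is a nonempty subset of an admissible space, then $\partial X=\overline X\setminus X$ has smaller dimension than $X$.
\item[(ii)] Every group has a unique admissible group topology. For definable groups it is the usual manifold topology.
\item[(iii)] Homomorphisms are continuous. Subgroups are closed and carry the induced topology, and quotient groups carry the quotient topology. A subgroup of $G$ is open iff it has dimension $\dim G$.
\item[(iv)] A group has fsg iff it is definably compact. This condition is definable in families of groups.
\item[(v)] An fsg group interpretable over $\Qp$ is interpretably isomorphic to a definable group.
\end{enumerate}
\end{fact}

Every group $G$ has an \emph{exhaustion}, that is, an increasing family $(V_\gamma)_{\gamma\in\Gamma}$ of nonempty, open, definably compact sets with union $G$. It is obtained by pushing forward an exhaustion of a definable manifold which maps continuously and openly onto $G$. See \cite[Remark 5.3 and the construction after Theorem 5.4]{JY}; that construction does not use commutativity.

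\begin{fact}[{\cite[Theorem 5.4 and Remark 5.3]{JY}}]\label{fact-PS}
A commutative group which is not definably compact has a dfg subgroup of dp-rank $1$ which is not definably compact.
\end{fact}

As the residue field is finite, the main theorem of \cite{HHP} takes the following form.

\begin{fact}[{\cite[Theorem 1]{HHP}}]\label{fact-HHP}
If $G$ has no infinite commutative normal subgroup, then there is a finite $N\lhd G$ such that a finite-index subgroup of $G/N$ embeds interpretably in some $\GL_n(\M)$.
\end{fact}

\begin{remark}\label{rmk-transfer}
Suppose $G$ is interpretable over $\Qp$. By uniqueness, its topology is invariant under $\Aut(\M/\Qp)$. So the parameters for which a given formula defines a basis, or an exhaustion, form a $\Qp$-definable set, and they can be chosen in $\Qp$. By Fact \ref{fact-AJ}(iii), $G(\Qp)$ is then a locally compact, $\sigma$-compact Hausdorff group.
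\end{remark}

\subsection{Cocompact subgroups}

For $H\le G$, give $G/H$ the quotient topology. It is Hausdorff because $H$ is closed. The projection $G\to G/H$ is open, and $G$ acts on $G/H$ by homeomorphisms. We call $H$ \emph{cocompact} if $G/H$ is definably compact. If $H$ is cocompact and $\dim H=\dim G$, then $G/H$ is discrete, hence pseudofinite.

\begin{lemma}\label{lem-cocompact}
Let $H\le D\le G$.
\begin{enumerate}
\item[(i)] $H$ is cocompact in $G$ iff $G=VH$ for some definably compact $V\sq G$.
\item[(ii)] $H$ is cocompact in $G$ iff $H$ is cocompact in $D$ and $D$ is cocompact in $G$.
\item[(iii)] If $H\lhd G$, then $D$ is cocompact in $G$ iff $D/H$ is cocompact in $G/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $G=VH$, then $G/H$ is a continuous image of $V$. Conversely, the images of the $V_\gamma$ form an increasing open cover of $G/H$. If $G/H$ is definably compact, one of them is the whole space.

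(ii) If $G=VH$, then $G=VD$ and $D=(V\cap D)H$. If $G=VD$ and $D=WH$, then $G=(VW)H$. Now apply (i).

(iii) The two coset spaces are homeomorphic.
\end{proof}

We will use this lemma without further mention.

\section{Groups with definable $f$-generics}

\subsection{Basic properties}

Let $H\le G$, and let $q$ be a \emph{dfg type} of $H$, meaning a definable global type on $H$ with boundedly many left translates. For a family $\cD$ of subsets of $G$ closed under left translation by $H$, put
\[
\Stab_{\cD}(q)=\{h\in H: hq\text{ and }q\text{ contain the same members of }\cD\}.
\]
This subgroup is interpretable, because $q$ is definable. Its index in $H$ is bounded, hence finite. These observations are valid in any theory, and they show that $H^0$ fixes $q$.

The next lemma is essentially known (compare \cite[Lemma 2.3 and Appendix B]{JY}). We give proofs which do not need Skolem functions.

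\begin{lemma}\label{lem-dfg}\leavevmode
\begin{enumerate}
\item[(i)] The class of dfg groups is closed under commensurability and extensions.
\item[(ii)] Let $(L_b)$ be a family of subgroups of a dfg group $H$. The set of $b$ for which $L_b$ has finite index is interpretable, and the intersection of these $L_b$ has finite index.
\item[(iii)] A group with a normal dfg component is definably amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $L$ has finite index in $H$. A dfg type of $L$ is a dfg type of $H$, and a dfg type of $H$ has a translate concentrating on $L$. This handles commensurability.

Now let $\pi:G\to G/N$ be a quotient map, and let $q,\bar r$ be dfg types of $N,G/N$. By Fact \ref{fact-AJ}(iv), lift $\bar r$ to a definable type $r$ on $G$. Let $r*q$ be the definable type $\tp(ba/\M)$, where $b\models r$ and $a\models q|\M b$.

Suppose that $g\in G$ and $\pi(g)$ fixes $\bar r$. In a suitable $\M'\succ\M$ we can write $gb=b'n$, with $b,b'\models r$ and $n\in N(\M')$. Choose $n_0\in N(\M)$ in the same coset of $N^0$ as $n$. If $a\models q|\M'$, then $na\models (n_0q)|\M'$, so $g(r*q)=r*(n_0q)$. Thus $r*q$ has a bounded orbit under a bounded-index subgroup of $G$, and hence under $G$.

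(ii) Let $q$ be a dfg type of $H$. If $L_b$ has finite index, then $q$ contains a left coset of $L_b$. Conversely, if $q$ contains such a coset, then every left coset belongs to a translate of $q$, so the index is bounded and thus finite. This condition on $b$ is interpretable since $q$ is definable. The intersection in question is therefore interpretable, and it contains $H^0$.

(iii) Let $H$ be a normal dfg component of $G$, with dfg type $q$. For $E\sq H$, let $\lambda(E)$ be the Haar measure of $\{hH^0:E\in hq\}$ in the profinite group $H/H^0$. This is a left-invariant measure on $H$. For $D\sq G$, put $f_D(gH)=\lambda(H\cap g^{-1}D)$.

Let $\cD$ be the family of left translates of $D$, and let $h_1,\dots,h_m$ represent $H/\Stab_{\cD}(q)$. Then
\[
f_D(gH)=\tfrac1m\,\big|\{i:g^{-1}D\in h_iq\}\big|,
\]
so $f_D$ has finite range and interpretable fibres. The fsg group $G/H$ has a left-invariant measure $\nu$ (see \cite[Chapter 8]{S}). Then $D\mapsto\int f_D\,d\nu$ is a left-invariant measure on $G$.
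\end{proof}

\subsection{Chains of subgroups}

\begin{definition}
Let $\ell(G)$ be the supremum of those $n$ for which there are subgroups $G_0\le G_1\le\dots\le G_n$ of $G$ with $G_{i-1}$ not cocompact in $G_i$ for every $i$. No normality is required.
\end{definition}

\begin{proposition}\label{prop-length}
For every group $G$ we have $\ell(G)\le\dpr(G)$. Moreover, $\ell(H)\le\ell(G)$ for $H\le G$, and $\ell(G/N)<\ell(G)$ if $N\lhd G$ is not definably compact.
\end{proposition}

\begin{proof}
Take a chain $G_0\le\dots\le G_n$ as in the definition, and an exhaustion $(V_\gamma)$ of $G$. For every definably compact $V\sq G$ we have
\begin{equation}\label{eq-escape}
G_i\not\sq VG_{i-1},
\end{equation}
since otherwise $G_i=(V\cap G_i)G_{i-1}$.

Fix $m\ge1$. For $i=n,n-1,\dots,1$, in this order, we choose $a_{i,1},\dots,a_{i,m}\in G_i$ and $0=\gamma_{i,0}\le\dots\le\gamma_{i,m}$ in $\Gamma$. Let $P_i$ be the finite set of all products
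\[
a_{n,j_n}a_{n-1,j_{n-1}}\cdots a_{i+1,j_{i+1}},
\]
with $P_n=\{1\}$. Given $\gamma_{i,j-1}$, use \eqref{eq-escape} to choose
\[
a_{i,j}\in G_i\setminus P_i^{-1}V_{\gamma_{i,j-1}}G_{i-1}.
\]
Then choose $\gamma_{i,j}\ge\gamma_{i,j-1}$ with $P_ia_{i,j}\sq V_{\gamma_{i,j}}$. These choices give
\[
P_i\,a_{i,j}\,G_{i-1}\ \sq\ Y_{i,j}:=V_{\gamma_{i,j}}G_{i-1}\setminus V_{\gamma_{i,j-1}}G_{i-1}.
\]

For fixed $i$, the sets $Y_{i,j}$ are pairwise disjoint, and they are instances of a formula which does not depend on $m$. For any $j_1,\dots,j_n$, the product $a_{n,j_n}\cdots a_{1,j_1}$ lies in every $Y_{i,j_i}$, because the factors to the right of $a_{i,j_i}$ lie in $G_{i-1}$. As $m$ is arbitrary, compactness gives an ict-pattern of depth $n$ in $G$. Hence $n\le\dpr(G)$.

The assertion about subgroups is immediate. For the last assertion, pull a chain in $G/N$ back to $G$. Its first term contains $N$, so it is not definably compact, and we may put the trivial group in front of it.
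\end{proof}

\begin{definition}
A group $H$ is \emph{split} if it has a series $1=H_0\lhd H_1\lhd\dots\lhd H_n=H$ whose factors are commutative, have dfg, have dp-rank $1$, and are not definably compact. We allow $n=0$.
\end{definition}

Split groups are solvable, and they have dfg by Lemma \ref{lem-dfg}(i). An extension of split groups is split. So is a finite-index subgroup of a split group, as one sees by intersecting it with the series. For $H$ as in the definition, Proposition \ref{prop-length} and subadditivity give $n\le\ell(H)\le\dpr(H)\le n$. Thus
\begin{equation}\label{eq-rank}
\ell(H)=\dpr(H)=n.
\end{equation}

We can already prove the conjecture of Johnson and Yao.

\begin{corollary}\label{cor-abelian}
Every commutative group $A$ has a cocompact split subgroup, and hence a dfg/fsg decomposition.
\end{corollary}

\begin{proof}
We use induction on $\ell(A)$. If $A$ is definably compact, take the trivial subgroup. Otherwise, let $L\le A$ be given by Fact \ref{fact-PS}. Then $\ell(A/L)<\ell(A)$, so $A/L$ has a cocompact split subgroup. Its preimage in $A$ is cocompact and split.
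\end{proof}

\section{Actions of dfg groups on definably compact sets}

\begin{lemma}\label{lem-orbit}
Let $H$ have a dfg type $q$, and let $H$ act by homeomorphisms on a definably compact Hausdorff space $X$. For $x\in X$, let $q\cdot x$ be the image of $q$ under $h\mapsto hx$. Then $q\cdot x$ converges to a point with finite $H$-orbit. In particular, every cocompact subgroup of $H$ has finite index.
\end{lemma}

\begin{proof}
By Fact \ref{fact-AJ}(i), $q\cdot x$ has a limit $y$. Limits are unique since $X$ is Hausdorff. For $h\in H$, the point $hy$ is the limit of $(hq)\cdot x$. So the interpretable set $Hy$ has bounded cardinality, and is finite. For the last assertion, take $X$ to be the coset space.
\end{proof}

\begin{lemma}\label{lem-conj}
Let $H$ be a dfg component of $G$.
\begin{enumerate}
\item[(i)] If $L\le G$ has dfg, then $L\cap H^g$ has finite index in $L$ for some $g\in G$.
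\item[(ii)] If $L$ is a dfg component and $L\cap H^g$ has finite index in $L$, then $L$ and $H^g$ are commensurable.
\item[(iii)] The commensurator $B=\{g\in G: H^g\text{ is commensurable with }H\}$ is interpretable, and $B/H$ is the set of points of $G/H$ with finite $H$-orbit. The group $\bigcap_{g\in B}H^g$ has finite index in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lem-orbit} to the action of $L$ on $G/H$. In (ii), the group $L\cap H^g$ is cocompact in $G$, hence in $H^g$. So it has finite index in $H^g$ by Lemma \ref{lem-orbit}.

By (ii), $g\in B$ iff $H\cap H^g$ has finite index in $H$, that is, iff $gH$ has a finite $H$-orbit. The rest of (iii) is Lemma \ref{lem-dfg}(ii), applied to the family $(H\cap H^g)_{g\in G}$.
\end{proof}

\begin{proposition}\label{prop-normal}
Let $A\lhd G$ be definably amenable, and let $H$ be a dfg component of $A$. Then $\bigcap_{g\in G}H^g$ has finite index in $H$.
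\end{proposition}

\begin{proof}
Let $B$ be the commensurator of $H$ in $A$. We first show that $B=A$.

The space $X=A/B$ is definably compact and Hausdorff, and it inherits an $A$-invariant measure $\nu$ from $A$. Let $x_0\in X$ be the trivial coset, and let $q$ be a dfg type of $H$. By Lemmas \ref{lem-orbit} and \ref{lem-conj}(iii), for every $y\in A/H$ the type $q\cdot y$ converges to a point of $B/H$. Projecting to $X$, we see that
\begin{equation}\label{eq-prox}
q\cdot x\ \text{ converges to }x_0\ \text{ for every }x\in X.
\end{equation}

Suppose there is $a_0\in A\setminus B$. Choose an open $U\ni x_0$ with $U\cap a_0U=\emptyset$, and put $C=X\setminus U$. Every translate of the closed set $C$ has measure at least $1/2$. By NIP, the family of these translates has finite VC-dimension.

On the Boolean algebra generated by finitely many translates, $\nu$ agrees with a finitely supported probability measure. So the $\varepsilon$-net theorem \cite{HW} gives a fixed $n$ such that, for any finitely many translates of $C$, some set of at most $n$ points meets them all. In other words, the closed sets
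\[
D_a=\{(x_1,\dots,x_n)\in X^n: x_i\in aC\text{ for some }i\},\qquad a\in A,
\]
have the finite intersection property. By Fact \ref{fact-AJ}(ii), a finite subset of $X^n$ meets every $D_a$. The coordinates of its elements form a finite set $T\sq X$ which meets every translate of $C$.

By \eqref{eq-prox}, the set $\{h\in H:hT\sq U\}$ belongs to $q$, so it has an element $h$. Then $T$ misses $h^{-1}C$, a contradiction. Thus $B=A$.

Now let $g\in G$. Then $H^g$ is a dfg component of $A$. By Lemma \ref{lem-conj} it is commensurable with an $A$-conjugate of $H$, and hence with $H$. Lemma \ref{lem-dfg}(ii) finishes the proof.
\end{proof}

\section{Commutative normal subgroups}

\subsection{Centralizers}

The hypotheses and conclusions of the next two lemmas are first-order conditions on the parameters, by Facts \ref{fact-AJ}(iii) and \ref{fact-J}(iv). It therefore suffices to prove them for groups interpretable over $\Qp$.

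\begin{lemma}\label{lem-centralizer}
If $N\lhd G$ is definably compact, then $G/C_G(N)$ is definably compact.
\end{lemma}

\begin{proof}
Assume that $G$ and $N$ are interpretable over $\Qp$. By Fact \ref{fact-J}(v) and \cite[Lemma 3.8]{P}, $N(\Qp)$ is a compact $p$-adic analytic group. Hence it is topologically generated by a finite tuple $\bar n=(n_1,\dots,n_k)$, and its group $\Lambda$ of continuous automorphisms is profinite \cite[Corollary 8.34 and Theorem 5.3]{DDMS}.

The map $\sigma\mapsto\sigma(\bar n)$ is continuous and injective, so it is a homeomorphism from $\Lambda$ onto a closed subset of $N(\Qp)^k$. It follows that the conjugation homomorphism $\rho:G(\Qp)\to\Lambda$ is continuous.

Let $O\sq N^k$ be the orbit of $\bar n$ under conjugation by $G$. By Fact \ref{fact-J}(i), the $G$-invariant set $\overline{\partial O}$ has smaller dimension than $O$, so it is disjoint from $O$. Thus $O$ is open in its closure, and by elementarity so is $O(\Qp)$. This says that the group $\rho(G(\Qp))$ is open in its closure in $\Lambda$. It is therefore closed, and so compact.

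By Remark \ref{rmk-transfer} and the open mapping theorem for $\sigma$-compact locally compact groups, $G(\Qp)/\ker\rho$ is compact. This group is $(G/C_G(N))(\Qp)$.
\end{proof}

The group-theoretic argument in the next proof is standard.

\begin{lemma}\label{lem-FC}
If every conjugacy class of $G$ is pseudofinite, then $G/Z(G)$ is definably compact.
\end{lemma}

\begin{proof}
Assume that $G$ is interpretable over $\Qp$, and work in $G(\Qp)$. There the centralizer of any finite set has finite index.

Suppose that none of these centralizers is commutative. Choose recursively non-commuting elements $a_i,b_i$ which centralize $a_j,b_j$ for all $j<i$. For a finite set $I$ of indices, $a_j$ commutes with $\prod_{i\in I}b_i$ iff $j\notin I$. This contradicts NIP.

So there is a commutative subgroup of finite index. Its intersection with the centralizer of a finite set of coset representatives is central and has finite index. Hence $G/Z(G)$ is finite.
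\end{proof}

\begin{lemma}\label{lem-nilpotent}
Suppose that all commutators of $A$ lie in a definably compact central subgroup $N$. If $Z(A)$ is definably compact, then so is $A$.
\end{lemma}

\begin{proof}
For a finite tuple $\bar a=(a_1,\dots,a_k)$ in $A$, the map $x\mapsto([a_i,x])_{i\le k}$ is a homomorphism $A\to N^k$ with kernel $C_A(\bar a)$. Its image is closed, so $C_A(\bar a)$ is cocompact.

Choose $\bar a$ so that $B=C_A(\bar a)$ has the least possible dimension. For $b\in B$, the group $C_B(b)=C_A(\bar a,b)$ is cocompact in $B$ and has the same dimension. So $b^B$ is pseudofinite. By Lemma \ref{lem-FC}, $Z(B)$ is cocompact in $B$, and hence in $A$.

Suppose that $A$ is not definably compact. Then neither is $Z(B)$, and Fact \ref{fact-PS} gives a dfg subgroup $L\le Z(B)$ which is not definably compact. For each $a\in A$, the group $L/C_L(a)$ embeds in $N$, so it is finite by Lemma \ref{lem-orbit}. By Lemma \ref{lem-dfg}(ii), $L\cap Z(A)$ has finite index in $L$. Hence $Z(A)$ is not definably compact.
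\end{proof}

\subsection{Linear groups}

The following is a version of Borel's closed orbit argument.

\begin{lemma}\label{lem-linear}
Every $L\le\GL_n(\M)$ has a solvable cocompact subgroup $P$ such that either $\dim P<\dim L$ or $P$ has finite index.
\end{lemma}

\begin{proof}
The space of complete flags in $\M^n$ is a definable manifold. It is definably compact, as its set of $\Qp$-points is compact. Let $O=Lx$ be an $L$-orbit of least dimension in this space. The set $\partial O$ is $L$-invariant and has smaller dimension, so it is empty. Thus $O$ is definably compact.

The stabilizer $P$ of $x$ is triangularizable, hence solvable, and $\dim O=\dim L-\dim P$. If $\dim P=\dim L$, then the definable set $O$ is finite, and $P$ has finite index.

It remains to prove that $P$ is cocompact. Let $(V_\gamma)$ be an exhaustion of $L$. As $V_0$ is open and nonempty, $\dim V_0=\dim L$. Hence $\dim(V_0x)\ge\dim L-\dim P=\dim O$. By Fact \ref{fact-J}(i), $V_0x$ is not contained in $\partial(O\setminus V_0x)$, so it has nonempty interior $W$ in $O$. The sets $V_\gamma W$ form an increasing open cover of $O$, so one of them equals $O$. For this $\gamma$ we get $L=V_\gamma V_0P$.
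\end{proof}

\subsection{Arbitrary groups}

\begin{proposition}\label{prop-dichotomy}
Suppose that $G$ is not definably compact. Then $G$ has a cocompact subgroup of smaller dimension, or a commutative normal subgroup which is not definably compact.
\end{proposition}

\begin{proof}
Assume that every cocompact subgroup of $G$ is open, and that every commutative normal subgroup of $G$ is definably compact. We show that $G$ is definably compact. Let
\[
F=\{g\in G:g^G\text{ is pseudofinite}\}.
\]
This set is interpretable. It is a normal subgroup, because $(gh^{-1})^G\sq g^G(h^G)^{-1}$.

\medskip\noindent
\textbf{Claim 1.} \emph{$F$ is the greatest definably compact normal subgroup of $G$.}

\smallskip
The group $Z(F)$ is commutative and normal in $G$, so it is definably compact. It is cocompact in $F$ by Lemma \ref{lem-FC}. Hence $F$ is definably compact.

Now let $N\lhd G$ be definably compact. By Lemma \ref{lem-centralizer}, $C_G(N)$ is cocompact, hence open, so $G/C_G(N)$ is pseudofinite. For $n\in N$, the class $n^G$ is an image of this set. Thus $N\le F$.

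\medskip\noindent
\textbf{Claim 2.} \emph{$\bar G=G/F$ has no nontrivial normal subgroup which is finite or commutative.}

\smallskip
Let $A/F$ be a finite or commutative normal subgroup of $\bar G$. By Claim 1 it suffices to show that $A$ is definably compact. This is clear if $A/F$ is finite, so suppose that $A/F$ is commutative.

The group $A_1=C_A(F)$ is normal in $G$, and it is cocompact in $A$ by Lemma \ref{lem-centralizer}. Its commutators lie in $F\cap A_1$, which is definably compact and central in $A_1$. Its centre is commutative and normal in $G$, hence definably compact. By Lemma \ref{lem-nilpotent}, $A_1$ is definably compact, and therefore so is $A$. This proves Claim 2.

\medskip
By Claim 2 and Fact \ref{fact-HHP}, some finite-index subgroup $L$ of $\bar G$ is linear. Take $P\le L$ as in Lemma \ref{lem-linear}. The preimage of $P$ in $G$ is cocompact, hence open. So $P$ is open in $L$, and thus has finite index. The intersection $S$ of the $\bar G$-conjugates of $P$ is then a solvable normal subgroup of finite index in $\bar G$.

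If $S\ne1$, take $a\ne1$ in the last nontrivial term of the abstract derived series of $S$. The elements of $a^{\bar G}$ commute with each other. So the double centralizer of $a^{\bar G}$ is a nontrivial interpretable commutative normal subgroup, contrary to Claim 2. Hence $S=1$. Then $\bar G$ is finite, and $G$ is definably compact.
\end{proof}

\section{The dfg/fsg decompositions and dfg components}

\subsection*{Existence and uniqueness of dfg components}

\begin{theorem}\label{thm-exist}
Every group $G$ has a cocompact split subgroup $H$. If $G$ is interpretable over $M$, then $H$ can be chosen interpretable over $M$. In particular, every dfg group has a split subgroup of finite index.
\end{theorem}

\begin{proof}
We first ignore parameters and use induction on $\dim G+\ell(G)$. If $G$ is definably compact, take $H=1$. If $G$ has a cocompact subgroup of smaller dimension, apply the induction hypothesis to that subgroup.

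In the remaining case, Proposition \ref{prop-dichotomy} gives a commutative $A\lhd G$ which is not definably compact. By Corollary \ref{cor-abelian}, $A$ has a cocompact split subgroup $L$. Commutative groups are amenable, so by Proposition \ref{prop-normal} we may replace $L$ by a finite-index subgroup and assume that $L\lhd G$. The group $L$ is not definably compact, since $A$ is not. Hence $\ell(G/L)<\ell(G)$, while $\dim(G/L)\le\dim G$. By induction, $G/L$ has a cocompact split subgroup. Its preimage $H$ in $G$ is cocompact and split.

If $G$ has dfg, then $H$ has finite index by Lemma \ref{lem-orbit}. This proves the last assertion.

Now suppose that $G$ is interpretable over $M$. Write $H=H_c$, where $(H_y)$ is an $M$-interpretable family of subsets of $G$. The set
\[
Y=\{y:H_y\text{ is a dfg component of }G\}
\]
is invariant under $\Aut(\M/M)$. By Lemmas \ref{lem-dfg}(i) and \ref{lem-conj}, $y\in Y$ iff $H_y$ is a subgroup commensurable with a conjugate of $H$. So $Y$ is a countable union of definable sets. Its complement is type-definable and $M$-invariant, hence type-definable over $M$. Thus $c$ lies in an $M$-definable subset of $Y$, and that subset has a point $c'$ in $M$.

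Finally, $H_{c'}$ has a split subgroup of finite index. By NIP, $H_{c'}$ has only boundedly many finite-index subgroups, so each of them is interpretable over $M$.
\end{proof}

\begin{theorem}\label{thm-components}
Any two dfg components of $G$ are commensurable up to conjugacy. A dfg subgroup of $G$ is a dfg component iff it has the greatest dp-rank among the dfg subgroups of $G$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem-conj}(i) and (ii). It shows that all dfg components have the same dp-rank.

Let $H$ be a dfg component, which exists by Theorem \ref{thm-exist}. Let $L$ be a dfg subgroup which is not cocompact. We must show that $\dpr(L)<\dpr(H)$. By Lemma \ref{lem-conj}(i) and Theorem \ref{thm-exist}, after conjugating $L$ and passing to a finite-index subgroup, we may assume that $L\le H$ and that $L$ is split. As $L$ is not cocompact in $H$, we can append $H$ to the series of $L$. By \eqref{eq-rank} and Proposition \ref{prop-length},
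\[
\dpr(L)+1\le\ell(H)\le\dpr(H).\qedhere
\]
\end{proof}

\subsection*{The decomposition}

\begin{theorem}\label{thm-main}
For a group $G$ interpretable over $M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is definably amenable;
\item[(ii)] $G$ has an $M$-interpretable normal dfg subgroup $H$ such that $G/H$ has fsg;
\item[(iii)] $G$ has a solvable normal cocompact subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Theorem \ref{thm-exist}, $G$ has an $M$-interpretable cocompact split subgroup $H_1$. The group $H=\bigcap_{g\in G}H_1^g$ is normal and $M$-interpretable. By Proposition \ref{prop-normal} it has finite index in $H_1$, so it is split and cocompact. By Fact \ref{fact-J}(iv), $H$ witnesses both (ii) and (iii).

The implication (ii)$\Rightarrow$(i) is Lemma \ref{lem-dfg}(iii).

Finally, let $S$ witness (iii). As an abstract group, $S$ is amenable. By Theorem \ref{thm-exist} and Proposition \ref{prop-normal}, $S$ has a dfg component which is normal in $G$. This is also a dfg component of $G$, so Lemma \ref{lem-dfg}(iii) gives (i).
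\end{proof}

We end the section with some consequences. For definable groups, (i) is due to Johnson and Yao \cite{JY2}, (iii) corresponds to \cite[Theorem D]{PYZ}, and (iv) is due to Yao and Zhang \cite{YZ}.

\begin{corollary}\label{cor-final}
Let $G$ be an interpretable group.
\begin{enumerate}
\item[(i)] If $G$ is not definably compact, then it has a commutative dfg subgroup of dp-rank $1$ which is not definably compact.
\item[(ii)] If $\dim G=0$, then $G$ is definably amenable. If, in addition, $G$ is interpretable over $\Qp$, then $G$ has dfg and is solvable-by-finite.
\item[(iii)] The commensurator $B$ of a dfg component of $G$ is definably amenable. Every definably amenable cocompact subgroup of $G$ lies in a conjugate of $B$.
\item[(iv)] Definable amenability is definable in interpretable families of groups.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $H$ be a cocompact split subgroup of $G$, and let $B$ be its commensurator. By Theorem \ref{thm-components}, the commensurator of any other dfg component is conjugate to $B$.

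(i) Take the first nontrivial term of the series of $H$.

(iii) By Lemma \ref{lem-conj}(iii), $B$ has a normal dfg component, so it is definably amenable. Let $E\le G$ be cocompact and definably amenable. A normal dfg component of $E$ is a dfg component of $G$, so it is commensurable with some $H^g$. Then $E\le B^g$.

(ii) The space $G/H$ is discrete. So, in Lemma \ref{lem-orbit}, the limit of $q\cdot x$ lies in $Hx$. Hence every $H$-orbit on $G/H$ is finite, which means that $B=G$. Now apply (iii). If $G$ and $H$ are interpretable over $\Qp$, then the pseudofinite set $G/H$ is finite.

(iv) Consider a family $(G_b)$ over $M$. Condition (iii) of Theorem \ref{thm-main} is a disjunction of first-order conditions on $b$.

If $G_b$ is not definably amenable, then Tychonoff's theorem gives finitely many $D_i\sq G_b$ and $g_i\in G_b$ such that no probability measure on the algebra generated by the $D_i$ and $g_iD_i$ satisfies all the equations $\mu(D_i)=\mu(g_iD_i)$. This obstruction depends only on which Boolean combinations of these sets are empty. So the failure of definable amenability is also a disjunction of first-order conditions on $b$. The result follows by compactness.
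\end{proof}

\section{A counterexample in a distal theory}

Let $R$ be the field of real algebraic numbers, and let
\[
\mathcal R=(R,+,\cdot,<,P),\qquad P=\{a\in R:a<\pi\}.
\]
Since $P$ is convex, $\mathrm{Th}(\mathcal R)$ is weakly o-minimal \cite{BP}. It is therefore dp-minimal \cite{DGL} and, being linearly ordered, distal \cite{Sd}. Groups in structures of this kind were studied by Eleftheriou \cite{E}.

Our group is a quotient of a vector group by a discrete subgroup, a construction familiar from the o-minimal setting \cite{PS}. The point is to take as fundamental domain a strip whose slope does not belong to the field.

The relation $y\ge\pi x$ on $R^2$ is definable in $\mathcal R$: for $x\neq0$, it is decided by the sign of $x$ and by whether $y/x\in P$. So the set
\[
G=\{(x,y): 0\le y-\pi x<1\}
\]
is definable. We make it a definable commutative group by adding vectors and subtracting $(0,1)$ when the sum leaves $G$. Being commutative, $G$ is definably amenable.

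\begin{theorem}\label{thm-counter}
In a monster model of $\mathrm{Th}(\mathcal R)$, every definable dfg subgroup $H$ of $G$ is finite, and $G/H$ does not have fsg. So $G$ has no dfg/fsg decomposition.
\end{theorem}

\begin{proof}
Let $A=\{(x,y):0\le y-\pi x<1/4\}$. The four translates of $A$ by $(0,j/4)$, for $0\le j\le3$, cover $G$. Below, sums and differences are computed in $G$.

Consider the homomorphism
\[
\theta:G(\mathcal R)\to\mathbb R/\mathbb Z,\qquad (x,y)\mapsto y-\pi x+\mathbb Z.
\]
It is injective because $\pi$ is transcendental. It maps $(A-A)(\mathcal R)$ into the arc $(-1/4,1/4)$, which contains no nontrivial subgroup of $\mathbb R/\mathbb Z$. So, in $\mathcal R$, the set $A-A$ contains no nontrivial definable subgroup of $G$. This is expressed by a scheme of first-order sentences, so it also holds in the monster model.

Now let $H\le G$ be a definable subgroup with dfg type $q$, and let $\cD$ be the family of all translates of $A$. As noted in Section 3.1, $S=\Stab_{\cD}(q)$ is a definable subgroup of finite index in $H$. Choose $g\in G$ with $g+A\in q$. If $h\in S$, then also $g-h+A\in q$. These two sets must meet, so $h\in A-A$. Therefore $S$ is trivial, and $H$ is finite.

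The map $(x,y)\mapsto x$ is a definable homomorphism from $G$ onto the additive group of the field. That group is torsion-free, so the map factors through $G/H$. If $G/H$ had fsg, the additive group would therefore have a global type $r$ with all translates finitely satisfiable in some small model $M_0$. Take $c>M_0$. Then $r$ contains $|x|<c$. So its translate by $2c$ contains $x>c$, which has no solution in $M_0$. This is a contradiction.
\end{proof}

\end{document}
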